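# The characteristic polynomial of a hypertree by row operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Su and Fallat factored the characteristic polynomial of an $r$-uniform hypertree into the matching polynomials of its connected subgraphs, with explicit exponents. We give a short proof for all $r\ge 2$. We attach a separate variable to each vertex and remove one pendant edge at a time. The removal uses only textbook rules for resultants and the factorization of $x^r-ay^r$ into linear forms. The proof also applies to weighted hypertrees.

## 1. Introduction

Fix $r\ge2$ and put
$$d=r-1,\qquad b=(r-1)^{r-1},\qquad c=r^{r-2}.$$
Bernoulli's inequality gives $b/c=r(1-1/r)^{r-1}\ge1$, with equality only for $r=2$. We use the convention $0^0=1$ and write $x^U=\prod_{v\in U}x_v$.

An *$r$-graph* $G=(V,E)$ is a finite hypergraph whose edges all have $r$ vertices. Given one parameter $z_v$ for each vertex, define
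$$F_v=z_vx_v^{d}-\sum_{e\ni v}x^{e\setminus\{v\}},\qquad R_G(z)=\operatorname{Res}\,(F_v)_{v\in V},\qquad \mu_G(z)=\sum_{M}(-1)^{|M|}z^{V\setminus\bigcup M}.$$
Here Res is the resultant in the variables $x_v$, and $M$ runs over the matchings of $G$, that is, the sets of pairwise disjoint edges. Setting every $z_v=\lambda$ turns $R_G$ into the *characteristic polynomial* $\phi_G(\lambda)$ and $\mu_G$ into the *matching polynomial* $\varphi_G(\lambda)$.

An *$r$-tree* $T$ is a connected $r$-graph without cycles. Equivalently, its vertex–edge incidence graph is a tree. We write $H\sqsubseteq T$ if $H$ is a nonempty connected subgraph of $T$, possibly a single vertex. Let $e(H)$ be its number of edges, and let $\partial H$ be the set of edges of $T$ having vertices both inside and outside $V(H)$.

**Theorem 1** (Li, Su and Fallat [8]). *If $T$ is an $r$-tree with $m$ edges, then*
$$\phi_T(\lambda)=\prod_{H\sqsubseteq T}\varphi_H(\lambda)^{a_H},\qquad a_H=b^{\,m-e(H)-|\partial H|}\,c^{\,e(H)}\,(b-c)^{|\partial H|}.$$

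### Previous work

The case $r=2$ is the classical identity $\phi_T=\varphi_T$. For $r\geq 3$, Cooper and Dutle [5] treated a single edge. Clark and Cooper [4], building on Zhang, Kang, Shan and Bai [11], found the eigenvalues of every $r$-tree without their multiplicities. Wan, Wang and Hu [10] extended that result to weighted $r$-trees, using weighted matching polynomials.

The only earlier proof of Theorem 1 that I know is the one in [8]. It interprets Macaulay's matrices as digraphs, analyses their cycles and strong components through chip-firing and parking functions, and ends with a degree count.

A second line of work uses the Poisson product formula and the intersection multiplicities that occur in it. Bao, Fan, Wang and Zhu [1] treated hyperstars in this way. Chen and Bu [2] obtained a reduction formula for pendant edges, reading off the exponents $b-c$ and $c$ from the single-edge result of [5]. They used it to treat loose paths [2] and to find the multiplicity of the spectral radius of any $r$-tree [3]. Lin and Bu [9] found the multiplicity of the zero Laplacian eigenvalue in the same way.

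### What is new

We prove the following multivariate identity. Theorem 1 is its specialization at $z_v=\lambda$.

**Theorem 2.** *If $T=(V,E)$ is an $r$-tree with $m$ edges, then*
$$R_T=\prod_{S\subseteq E}\mu_{(V,S)}^{\;c^{|S|}(b-c)^{m-|S|}}=\prod_{H\sqsubseteq T}\mu_H^{\,a_H}.$$

The idea of removing a pendant edge comes from Chen and Bu, and Lemma 3 below is a multivariate form of their reduction formula. Two changes turn this idea into a short proof of the whole theorem.

1. We prove the reduction from scratch by row operations. The exponent $c$ appears as the number of ways to choose $r-2$ roots, each in $r$ ways.
2. With one variable per vertex, the reduction expresses $R_T$ through the same polynomial for a smaller tree. The product over edge sets $S$ satisfies the same recursion, factor by factor.

The proof needs no Macaulay matrices, chip-firing, parking functions, Poisson formula, intersection multiplicities or trace formulas. It uses no earlier result on hypergraph spectra, not even the single-edge case.

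## 2. Rules for resultants

Let $(P_v)_{v\in V}$ be complex forms of prescribed degrees $d_v\ge1$ in the variables $(x_v)_{v\in V}$. Their resultant is the unique irreducible polynomial in their coefficients that vanishes exactly when they have a common zero $x\ne0$, and that equals $1$ when $P_v=x_v^{d_v}$ for all $v$ [6, Ch. 3, Thm. 2.3]. This description needs no ordering of $V$, so no signs will arise. In one variable, $\operatorname{Res}(ax^k)=a$.

We use four standard rules [6, 7].

- **(R1) Scaling.** Res is homogeneous of degree $\prod_{w\ne v}d_w$ in the coefficients of $P_v$.
- **(R2) Factoring.** $\operatorname{Res}(\dots,PQ,\dots)=\operatorname{Res}(\dots,P,\dots)\operatorname{Res}(\dots,Q,\dots)$ for forms $P,Q$ of positive degree.
- **(R3) Row operations.** Res is unchanged when $P_v$ is replaced by $P_v+QP_w$, where $w\ne v$ and $Q$ is a form of degree $d_v-d_w$.
- **(R4) Substitution.** Suppose $|V|\ge2$ and $P_v=x_v-\ell$, where $\ell$ is a linear form in the other variables. Then Res equals the resultant of the other forms after the substitution $x_v=\ell$.

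Rules (R1) and (R2) are [6, Ch. 3, Thms. 3.1 and 3.2]. For completeness we recall why the other two hold.

For (R3), replace $P_v$ by $P_v+tQP_w$. The common zeros do not depend on $t$. So the resultant is a polynomial in $t$ that vanishes everywhere or nowhere, and is therefore constant.

For (R4), fix $\ell$ and regard both sides as polynomials in the coefficients of the $P_w$, $w\neq v$. They have the same zeros and, by (R1), the same degree. The second is irreducible, being an irreducible polynomial composed with a surjective linear map. Hence they are proportional. Now take $P_w=x_w^{d_w}$. The second side is $1$. So is the first, because with $P_v=x_v-t\ell$ the resultant never vanishes and hence does not depend on $t$.

## 3. Removing a pendant edge

An edge $e=\{u,1,\dots,d\}$ is *pendant* if the vertices $1,\dots,d$ lie in no other edge.

**Lemma 3.** *Let $G$ be an $r$-graph with $n$ vertices and a pendant edge $e=\{u,1,\dots,d\}$. Let $G'$ be obtained by deleting $e$ and the vertices $1,\dots,d$. Suppose that $Z=z_1\cdots z_d\ne0$, and let $z'$ be $z$ with $z_u$ replaced by $z_u-1/Z$. Then*
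$$R_G(z)=Z^{\,d^{\,n-1}}\;R_{G'}(z)^{\,b-c}\;R_{G'}(z')^{\,c}.$$

*Proof.* Put $A=R_{G'}(z)$ and $B=R_{G'}(z')$. The polynomial $R_{G'}$ is nonzero, since by (R1) the polynomial $R_{G'}(\lambda,\dots,\lambda)$ has leading coefficient $\operatorname{Res}(x_v^d)_v=1$. By continuity we may therefore assume $A\ne0$.

Write $[P_1,\dots,P_d]$ for the resultant of the system $(F_v)$ of $G$ with $F_1,\dots,F_d$ replaced by $P_1,\dots,P_d$. The remaining forms are those of $G'$, except that $F_u$ has the extra term $-x_1\cdots x_d$. So for any scalars $p,\zeta_2,\dots,\zeta_d$, rule (R4) gives
$$[\,x_1-px_u,\;x_2-\zeta_2x_1,\;\dots,\;x_d-\zeta_dx_1\,]=R_{G'}(z)\Big|_{z_u\,\mapsto\, z_u-\zeta p^d},\qquad \zeta=\zeta_2\cdots\zeta_d. \tag{1}$$
This equals $A$ when $p=0$. (If $d=1$, there are no $\zeta_i$ and $\zeta=1$.)

Let $g_i=F_i/z_i=x_i^d-x^{e\setminus\{i\}}/z_i$. By (R1), the lemma says that
$$[g_1,\dots,g_d]=A^{b-c}B^c. \tag{2}$$
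We prove this by evaluating $X=[x_1g_1,\dots,x_dg_d]$ in two ways.

*First evaluation.* By (R2), $X$ is a product of brackets, one for each $I\subseteq\{1,\dots,d\}$, with entries $x_i$ for $i\in I$ and $g_j$ for $j\notin I$. The empty set gives $[g_1,\dots,g_d]$.

If $I$ is nonempty, pick $i\in I$. For each $j\notin I$ the monomial $x^{e\setminus\{j\}}$ is a multiple of $x_i$, so (R3) lets us replace $g_j$ by $x_j^d$. By (R2), the bracket is then a product of $d^{\,d-|I|}$ copies of $[x_1,\dots,x_d]=A$. Since $\sum_{I\ne\emptyset}d^{\,d-|I|}=(d+1)^d-d^d=rc-b$, we get
$$X=[g_1,\dots,g_d]\,A^{rc-b}. \tag{3}$$

*Second evaluation.* We have $x_ig_i=x_i^r-x^e/z_i$. For $i\ge2$, subtract $z_1/z_i$ times the first entry of $X$ from the $i$th entry. The monomial $x^e$ cancels, leaving
$$x_i^r-\frac{z_1}{z_i}\,x_1^r=\prod_{\zeta_i^r=z_1/z_i}(x_i-\zeta_ix_1).$$
By (R3) and (R2),
$$X=\prod_{(\zeta_2,\dots,\zeta_d)}[\,x_1g_1,\;x_2-\zeta_2x_1,\;\dots,\;x_d-\zeta_dx_1\,],$$
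a product of $r^{d-1}=c$ brackets. In each of them, (R3) lets us replace $x_i$ by $\zeta_ix_1$ in the first entry, for $2\le i\le d$. That entry becomes
$$x_1^d\,(x_1-px_u),\qquad\text{where } p=\frac{\zeta}{z_1}\ \text{ and so }\ \zeta p^d=\frac{\zeta^r}{z_1^d}=\frac1Z .$$
By (R2) and (1), each of the $d$ factors $x_1$ contributes $A$, and the factor $x_1-px_u$ contributes $B$. Hence
$$X=(A^dB)^c. \tag{4}$$

Since $dc-(rc-b)=b-c$, comparing (3) with (4) gives (2). ∎

For example, when $r=3$ the two evaluations read $[g_1,g_2]\,A^5=(A^2B)^3$, so $[g_1,g_2]=AB^3$.

## 4. Proof of Theorems 1 and 2

*The first equality of Theorem 2.* We use induction on $m$. If $m=0$, then $T$ is a single vertex $v$ and both sides equal $z_v$.

Let $m\ge1$. Root the incidence tree at a vertex of $T$, and take an edge $e$ of $T$ farthest from the root. It is pendant, say $e=\{u,1,\dots,d\}$, and deleting it together with $1,\dots,d$ leaves an $r$-tree $T'=(V',E')$. Repeating this deletion shows that $|V|=md+1$, so $d^{\,|V|-1}=b^m$.

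As we are proving a polynomial identity, we may assume $Z=z_1\cdots z_d\ne0$. Define $z'$ as in Lemma 3. For every $S\subseteq E'$,
$$\mu_{(V,S)}(z)=Z\,\mu_{(V',S)}(z),\qquad \mu_{(V,S\cup\{e\})}(z)=Z\,\mu_{(V',S)}(z'). \tag{5}$$
The first identity holds because $1,\dots,d$ are isolated in $(V,S)$. For the second, write $\mu_{(V',S)}=z_uP+Q$, where $P$ and $Q$ do not involve $z_u$. The term $z_uP$ collects the matchings that miss $u$, which are exactly those to which $e$ can be added. Therefore
$$\mu_{(V,S\cup\{e\})}=Z(z_uP+Q)-P=Z\big((z_u-1/Z)P+Q\big).$$

For $S\subseteq E'$ put $k_S=c^{|S|}(b-c)^{m-1-|S|}$, so that $\sum_Sk_S=b^{m-1}$. Lemma 3, the induction hypothesis and (5) give, in turn,
$$\begin{aligned}
R_T(z)&=Z^{\,b^m}\,R_{T'}(z)^{b-c}\,R_{T'}(z')^{c}\\
&=\prod_{S\subseteq E'}\big(Z\mu_{(V',S)}(z)\big)^{(b-c)k_S}\,\big(Z\mu_{(V',S)}(z')\big)^{c\,k_S}\\
&=\prod_{S\subseteq E'}\mu_{(V,S)}(z)^{(b-c)k_S}\;\mu_{(V,S\cup\{e\})}(z)^{c\,k_S}.
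\end{aligned}$$
This is the required product over the subsets of $E$.

*The second equality of Theorem 2.* A matching is chosen independently in each component, so $\mu_{(V,S)}$ is the product of $\mu_H$ over the components $H$ of $(V,S)$.

Fix $H\sqsubseteq T$. No edge outside $E(H)$ lies within $V(H)$, since it would close a cycle. Thus $H$ is a component of $(V,S)$ exactly when $S$ contains $E(H)$ and is disjoint from $\partial H$. Each of the other edges may lie in $S$ or not. The total exponent of $\mu_H$ is therefore
$$c^{\,e(H)}\,(b-c)^{|\partial H|}\,\big(c+(b-c)\big)^{m-e(H)-|\partial H|}=a_H .$$

This proves Theorem 2, and setting every $z_v=\lambda$ proves Theorem 1. ∎

## 5. Two remarks

**The meaning of the exponents.** Keep each edge of $T$ independently with probability $c/b$. The last step of the proof shows that $a_H/b^m$ is the probability that $H$ is a component of the resulting forest. For $r=2$ every edge is kept, which gives $\phi_T=\varphi_T$.

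**Weights.** Give each edge a weight $w_e\in\mathbb C$, and redefine
$$F_v=z_vx_v^d-\sum_{e\ni v}w_e\,x^{e\setminus\{v\}},\qquad \mu_G=\sum_M z^{V\setminus\bigcup M}\prod_{e\in M}(-w_e^{\,r}).$$
Then Theorem 2 still holds, with the following changes to the proof.

- In (1), the shift of $z_u$ becomes $w_e\zeta p^d$.
- We now have $x_ig_i=x_i^r-w_ex^e/z_i$. The $\zeta_i$ are unchanged and $p=w_e\zeta/z_1$, so Lemma 3 holds with $z'_u=z_u-w_e^{\,r}/Z$.
- Identity (5) holds with this same $z'$, because $\mu_{(V,S\cup\{e\})}=Z(z_uP+Q)-w_e^{\,r}P$.

Taking $z_v=\lambda-w_v$ for vertex weights $w_v$ factors the characteristic polynomial of any weighted $r$-tree in the sense of [10]. This includes the Laplacian ($w_v=\deg v$, $w_e=-1$) and the signless Laplacian ($w_v=\deg v$, $w_e=1$). For $r\ge3$ every $a_H$ is positive, so the weighted matching polynomial of every subtree divides the weighted characteristic polynomial. This answers the divisibility question in [10, §5].
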